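\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\U{{\mathbb U}}
\def\e{\epsilon}
\def\Iso{{\rm Iso}}
\def\qed{\hfill $\Box$}
\begin{document}

\title{A Polish groupoid with no continuous norm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\bf Abstract:} The Birkhoff--Kakutani theorem fails for open Polish groupoids, even for bundles of finite groups. An open Polish groupoid has a continuous norm if and only if it is Morita equivalent to a Polish group action.
\end{quote}

\noindent{\bf \S0. Preface}

By the theorem of Birkhoff and Kakutani, the topology of a Polish group comes from a continuous norm. For groupoids, a lemma of Ramsay \cite{ramsay} lets the usual proof go through, but with a weaker conclusion (see \cite{buneci} and \cite[\S9]{chen}):

0.1. Theorem (Buneci, Chen). Every open Polish groupoid has an upper semicontinuous norm.

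This suffices for Borel purposes. It is used in \cite{chen} to answer a question of Lupini \cite{lupini}:

0.2. Theorem (Chen). Every open Polish groupoid is Borel equivalent to the action groupoid of a Borel action of the isometry group of the Urysohn sphere.

Two problems remain. Can the norm in 0.1 be made continuous? Can the equivalence in 0.2 be made topological, so that every open Polish groupoid presents the quotient of a Polish space by a Polish group? The first matters for Ben Yaacov's reconstruction of theories in continuous logic \cite{benyaacov}, where a continuous norm has to be assumed. As I recall his discussion, he doubts that a general metrization theorem could supply one. We answer both in the negative:

0.3. Theorem. There is an open Polish bundle of finite groups $G$, over a countable compact base, such that:

(i) $G$ has no continuous norm;

(ii) $G$ is not Morita equivalent to any continuous action of a Hausdorff topological group;

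(iii) $G$ has no faithful continuous isometric action on a continuous bundle of metric spaces.

The two problems are in fact the same, one groupoid at a time:

0.4. Theorem. For an open Polish groupoid $G$ the following are equivalent:

(i) $G$ has a continuous norm;

(ii) $G$ is Morita equivalent to a continuous action of the isometry group of the Urysohn sphere on a Polish space;

(iii) $G$ is Morita equivalent to a continuous action of some Polish group on a Polish space.

The groups in 0.3 are nilpotent of class at most two, and this is best possible:

0.5. Theorem. Every open Polish bundle of abelian groups has a continuous norm.

Along the way we find that 0.1 also holds with ``lower'' in place of ``upper''. Thus either half of continuity can always be had, though not both at once.

\bigskip
\noindent{\bf \S1 Definitions}

1.1. Definition. A {\it Polish groupoid} is a topological groupoid whose space $G$ of arrows is Polish. We regard its {\it base} $B$, the space of units, as a closed subset of $G$, and assume it is nonempty. The source and target maps are $s,t:G\to B$, the product $gh$ is defined when $s(g)=t(h)$, and $G^b=t^{-1}(b)$. The groupoid is {\it open} if $s$ and $t$ are open maps, and is a {\it bundle of groups} if $s=t$.

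If a topological group $H$ acts continuously on $Z$, the {\it action groupoid} $H\ltimes Z$ is the space $H\times Z$, with $(h,z)$ an arrow from $z$ to $h\cdot z$.

Openness will usually be applied as follows. If $g\in G$ and $b_n\to t(g)$, then there are $g_n\to g$ with $t(g_n)=b_n$. The same holds for $s$.

1.2. Definition. A {\it seminorm} on a groupoid is a function $\rho\geq0$ which vanishes on the units and satisfies
\[\rho(g^{-1})=\rho(g),\qquad \rho(gh)\leq\rho(g)+\rho(h).\]
A seminorm on a Polish groupoid is a {\it norm} if
\[\big(s(g_n)\to b\ \wedge\ \rho(g_n)\to0\big)\ \Rightarrow\ g_n\to b.\]
In particular, a norm vanishes only on the units. If $\rho$ is a norm then so is $\min(\rho,1)$.

1.3. Definition. Given a continuous open surjection $\pi:Y\to B$, let
\[G[Y]=\{(y',g,y)\in Y\times G\times Y:\pi(y')=t(g),\ \pi(y)=s(g)\},\]
a topological groupoid with base $Y$. We say $G$ and $G'$ are {\it Morita equivalent} if $G[Y]\cong G'[Y]$ as topological groupoids, for some $Y$ with continuous open surjections onto both bases. In 0.4 the space $Y$ is understood to be Polish. In 0.3 it may be any topological space.

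1.4. Definition. A {\it continuous bundle of metric spaces} over $B$ is a continuous open surjection $Y\to B$ with a metric on each fibre, such that the distance is continuous on $Y\times_BY$. Continuous bundles of Hilbert or Banach spaces are examples.

A map $\Phi$ from $B$ to subsets of a space $M$ is {\it lower semicontinuous} if $\{b:\Phi(b)\cap O\neq\emptyset\}$ is open for every open $O\subset M$.

1.5. Theorem (Michael \cite{michael}). Let $B$ be Polish, let $M$ be a complete metric space, and let $\Phi$ be lower semicontinuous with nonempty closed values in $M$. Then $\Phi$ has a continuous selection if either $B$ is zero-dimensional, or $M$ is a Banach space and the values are convex.

1.6. Corollary. Let $\pi:Y\to B$ be a continuous open surjection of Polish spaces.

(a) If $B$ is zero-dimensional, there are continuous sections $\sigma_0,\sigma_1,\dots$ of $\pi$ such that $\{\sigma_i(b):i\in\N\}$ is dense in $\pi^{-1}(b)$ for every $b$.

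(b) There is a weakly continuous map $b\mapsto\mu_b$ to the Borel probability measures on $Y$ with $\mu_b(\pi^{-1}(b))=1$.

Proof. (a) The map $b\mapsto\pi^{-1}(b)$ is lower semicontinuous, and remains so if one of its values is shrunk to a point. So every point of $Y$ lies on a continuous section. For each $O$ in a countable basis of $Y$, countably many of the open sets $\sigma^{-1}(O)$ cover $\pi(O)$. Collect these sections $\sigma$.

(b) Fix a complete metric on $Y$. The probability measures form a closed convex subset of the dual of the space of bounded Lipschitz functions, and the norm induces the weak topology on them \cite[Chapter 11]{dudley}. Let $\Phi(b)$ consist of those carried by $\pi^{-1}(b)$. The finitely supported measures are dense in $\Phi(b)$ and $\pi$ is open, so $\Phi$ is lower semicontinuous. \qed

1.7. Theorem (classical). Every nonempty Polish space is a continuous open image of $\N^\N$. Every separable metrizable continuous open image of a Polish space is Polish. (See \cite{kechris}, 7.14 and 8.19.)

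\bigskip
\noindent{\bf \S2 The example}

Conjugating by a small element hardly changes a seminorm. We arrange that a small element is joined to a large one by a chain of such conjugations. Each conjugation takes place in its own fibres, and the different fibres are linked only by passing to a limit. A continuous seminorm has to respect the whole chain, while the topology can afford a small error at each link. The use of limits is reminiscent of Megrelishvili's $G$-space with no equivariant compactification \cite{meg}.

2.1. Definition of the base. Let $B$ be the set of sequences of length at most $3$ of integers $\geq3$. For $b\in B$ and $r\geq3$, let $[b,r]$ consist of $b$ together with those proper extensions of $b$ whose next entry is at least $r$. These sets form a basis for a compact metrizable topology.

2.2. Definition of the fibres. Let $A_k=({\mathbb Z}/2)^k$, with standard basis $e_1,\dots,e_k$. Write $|x|$ for the number of nonzero coordinates of $x$, and put
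\[f_j=e_1+\dots+e_j,\qquad z=f_k.\]
For $1<j<k$ define
\[v_j(x)=x+(x_1+x_k)e_j.\]
This is an automorphism of $A_k$ of order two, and
\[v_j(z)=z,\qquad v_j(f_{j-1})=f_j,\qquad |v_j(x)|\leq|x|+1.\]
Let $C=\{0,z\}$, viewed as a subgroup of every $A_k$. Let $j(k,n)$ be the $j$ with $1<j<k$ and $j\equiv n$ mod $k-2$. Set
\[G_\emptyset=G_{\langle k\rangle}=C,\qquad G_{\langle k,m\rangle}=A_k,\qquad G_{\langle k,m,n\rangle}=A_k\rtimes\langle v_{j(k,n)}\rangle.\]
Elements of the last group are written $x$ or $xv$, with $x\in A_k$. In every fibre $0$ is the identity and $z$ is central.

Let $G=\{(b,g):b\in B,\ g\in G_b\}$. Define $N:G\to[0,1]$ by
\[N(b,x)=N(b,xv)=|x|/k\]
when $b$ begins with $k$, and by $N(\emptyset,0)=0$, $N(\emptyset,z)=1$. Multiplication by $z$ replaces $N$ with $1-N$.

2.3. Definition of the topology. The basic neighbourhoods, indexed by $r\geq3$, are as follows.

(1) The points over $\langle k,m,n\rangle$ are isolated.

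(2) At $(\langle k,m\rangle,x)$, take all $(b,x)$ with $b\in[\langle k,m\rangle,r]$.

(3) At $(\langle k\rangle,c)$, take all points of $G$ of the form $(b,c)$ or $(b,cv)$ with $b\in[\langle k\rangle,r]$.

(4) At $(\emptyset,c)$, take all $(b,g)$ with $b\in[\emptyset,r]$ and $|N(b,g)-N(\emptyset,c)|<1/r$.

The function $N$ is constant on each set of type (1), (2) or (3). It follows that every listed set contains a basic neighbourhood of each of its points, so we have a topology.

2.4. Lemma. $G$ is an open Polish bundle of groups.

Proof. A basic neighbourhood of index $r$ at a point over $b$ projects onto $[b,r]$. So the projection to $B$ is continuous and open.

Each listed set is also closed. For (4) this holds because $N$ is locally constant off $G_\emptyset$ and the two sets of index $r$ are disjoint. The others lie over clopen subsets of $B$, and a point over such a subset but outside the set has a basic neighbourhood missing it. Thus $G$ is second countable, $T_1$ and zero-dimensional, hence metrizable. It is countable and scattered, hence Polish.

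The sections $b\mapsto(b,0)$ and $b\mapsto(b,z)$ are continuous. Now suppose $(b_i,g_i)\to(b,g)$ and $(b_i,h_i)\to(b,h)$. We check that $(b_i,g_ih_i^{-1})\to(b,gh^{-1})$.

Case (i): $b$ has length $2$ or $3$. Then eventually $g_i=g$ and $h_i=h$.

Case (ii): $b$ has length $1$. Then eventually $g_i\in\{g,gv\}$ and $h_i\in\{h,hv\}$, and $g,h\in C$ are central.

Case (iii): $b=\emptyset$. Multiplication by $z$ is a homeomorphism of $G$, so we may assume $g=h=0$. Over a sequence beginning with $k$ we have
\[N(g_ih_i^{-1})\leq N(g_i)+N(h_i)+1/k,\]
and over $\emptyset$ the same holds without the last term. So $N(g_ih_i^{-1})\to0$. \qed

2.5. Lemma. Let $Y$ be any topological space and $\pi:Y\to B$ a continuous open surjection. For each $y\in Y$ let $\rho_y$ be a seminorm on the group $G_{\pi(y)}$, and suppose $(y,g)\mapsto\rho_y(g)$ is continuous on $Y\times_BG$. Then $\rho_{y_0}(z)=0$ whenever $\pi(y_0)=\emptyset$.

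Proof. Fix $\e>0$. By continuity at $(y_0,0)$ and along the section $z$, there are an open $O_0\ni y_0$ and an $r$ such that for all $y\in O_0$ and $g\in G_{\pi(y)}$,
\[N(g)<1/r\ \Rightarrow\ \rho_y(g)<\e,\qquad\qquad |\rho_y(z)-\rho_{y_0}(z)|<\e.\tag{5}\]
Since $\pi(O_0)$ is open, some $y_1\in O_0$ lies over some $\langle k\rangle$ with $k>r$. By continuity at $(y_1,0)$, and by (3), there is an open $O_1$ with $y_1\in O_1\subset O_0$ such that
\[\rho_y(v)<\e/k\quad\mbox{whenever $y\in O_1$ and $\pi(y)$ has length $3$.}\tag{6}\]
Since $\pi(O_1)$ is open, some $y_2\in O_1$ lies over some $\langle k,m\rangle$.

Claim. $\rho_{y_2}(f_j)\leq\rho_{y_2}(f_{j-1})+2\e/k$ for $1<j<k$.

Proof of claim: As $\pi$ is open, every neighbourhood of $y_2$ contains some $y\in O_1$ lying over a sequence $\langle k,m,n\rangle$ with $j(k,n)=j$. In that fibre $f_j=vf_{j-1}v^{-1}$, so (6) gives
\[\rho_y(f_j)\leq\rho_y(f_{j-1})+2\e/k.\]
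By (2), both sides are continuous functions of $y$ at $y_2$. \hfill($\Box$Claim)

Now $f_1=e_1$ and $z=f_{k-1}+e_k$, while $N(e_1)=N(e_k)=1/k<1/r$. By (5) and the claim,
\[\rho_{y_2}(z)\leq\rho_{y_2}(e_1)+2\e+\rho_{y_2}(e_k)<4\e.\]
Hence $\rho_{y_0}(z)<5\e$. \qed

2.6. Proof of 0.3. For (i), apply 2.5 with $Y=B$. Every continuous seminorm vanishes at $(\emptyset,z)$, which is not a unit.

For (ii), suppose $G[Y]\cong(H\ltimes Z)[Y]$. Projecting to $H$ gives a continuous functor $c:G[Y]\to H$ which is one-to-one on each isotropy group. Take $y_0$ over $\emptyset$, so that $c(y_0,z,y_0)\neq1$. The continuous left invariant pseudometrics on a Hausdorff group separate points, so some continuous seminorm $|\cdot|$ on $H$ is positive at this element. Then $\rho_y(g)=|c(y,g,y)|$ contradicts 2.5.

For (iii), let $Y\to B$ be the bundle and put $\rho_y(g)=d(g\cdot y,y)$. By 2.5, $z$ fixes every point of the fibre over $\emptyset$. \qed

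The failure can be spread everywhere. The power $G^\N$ is an open Polish bundle of compact groups over the Cantor set $B^\N$. Every nonempty open subset of $B^\N$ contains a copy of $B$ obtained by varying one coordinate, and over this copy $G^\N$ contains $G$. So by 2.5 no restriction of $G^\N$ to a nonempty open set is Morita equivalent to a group action.

\bigskip
\noindent{\bf \S3 Norms and group actions}

Throughout this section $G$ is an open Polish groupoid with base $B$.

3.1. Lemma. Let $Y$ be Polish and $\pi:Y\to B$ a continuous open surjection. Then $G$ has a continuous norm if and only if $G[Y]$ does.

Proof. If $\rho$ is a continuous norm on $G$ and $d_Y$ is a compatible metric on $Y$, then $\rho(g)+d_Y(y,y')$ is a continuous norm on $G[Y]$.

Conversely, let $\tilde\rho\leq1$ be a continuous norm on $G[Y]$. Take $(\mu_b)$ from 1.6(b), and put
\[\rho(g)=\inf_\nu\int\tilde\rho(y',g,y)\,d\nu(y',y),\]
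where $\nu$ ranges over the couplings of $\mu_{t(g)}$ and $\mu_{s(g)}$. This is symmetric, and the diagonal coupling shows that it vanishes on units. Gluing two couplings along their common marginal shows that it is subadditive.

For a bounded continuous cost on a product of Polish spaces, the optimal transport cost is continuous under weak convergence of the marginals \cite[Theorem 5.20]{villani}. Extend $\tilde\rho$ by Tietze's theorem to such a cost on $(Y\times G)\times Y$. Then $\rho(g)$ is the optimal cost between $\mu_{t(g)}\otimes\delta_g$ and $\mu_{s(g)}$, so $\rho$ is continuous.

Finally, suppose $s(g_n)\to b$ and $\rho(g_n)\to0$. By Prokhorov's theorem there is a compact $K\subset Y$ with $\mu_{s(g_n)}(K)>1/2$ for all $n$. So there are $y_n\in K$ and $y_n'$ with $\tilde\rho(y_n',g_n,y_n)\to0$. Along any subsequence on which $y_n$ converges, these arrows converge to a unit, and so $g_n\to b$. Every subsequence has such a further subsequence, so $g_n\to b$. \qed

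If $H$ and $Z$ are Polish and $d$ is a compatible left invariant metric on $H$, then $d(1,h)$ is a continuous norm on $H\ltimes Z$. Hence 3.1 gives (iii)$\Rightarrow$(i) in 0.4. Since (ii)$\Rightarrow$(iii) is trivial, it remains to prove (i)$\Rightarrow$(ii).

So let $\rho\leq1$ be a continuous norm on $G$. An iterated pullback $G[Y][Y']$ is just $G[Y']$, so by 1.7 and 3.1 we may assume that $B$ is zero-dimensional. Fix sections $\sigma_i$ of $t$ as in 1.6(a), with $\sigma_0(b)=b$. Give $G^b$ the metric
\[d(g,h)=\rho(g^{-1}h).\]
Because $\rho$ is a continuous norm, $d$ induces the given Polish topology on $G^b$. Left multiplication by $g$ is an isometry from $G^{s(g)}$ onto $G^{t(g)}$.

We apply Kat\v etov's construction \cite{katetov} to each $G^b$. Uspenskij \cite{uspenskij} did this for groups, and Chen \cite{chen} did it for groupoids in a Borel way. What we have to show is that a continuous norm makes the resulting quotient a Polish space.

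3.2. Notation. $\U$ is the Urysohn sphere, the complete separable ultrahomogeneous metric space of diameter $1$ which contains all finite metric spaces of diameter at most $1$. Let $H=\Iso(\U)$, with the topology of pointwise convergence.

For a metric space $X$ of diameter at most $1$, let $E(X)$ be the set of functions
\[f(x)=\min\Big(1,\ \min_{i\leq r}\big(q_i+\lambda+d(x_i,x)\big)\Big),\tag{7}\]
where $x_1,\dots,x_r\in X$, $q_1,\dots,q_r\in[0,1]$, and $\lambda\geq0$ is least such that $q_i+q_j+2\lambda\geq d(x_i,x_j)$ for all $i,j$. These are the finitely supported Kat\v etov functions bounded by $1$, and the $x_i$ form a {\it support} of $f$. We give $E(X)$ the supremum metric. The distance between two functions is attained on the union of their supports. The map $x\mapsto d(x,\cdot)$ embeds $X$ in $E(X)$, and then $d(f,x)=f(x)$.

Let $U_b$ be the completion of $\bigcup_nE^n(G^b)$. By Kat\v etov's theorem it is isometric to $\U$. Isometries extend canonically through $E$, so $G$ acts by surjective isometries $g:U_{s(g)}\to U_{t(g)}$.

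Let $T_0=\{\sigma_i:i\in\N\}$. Let $T_{n+1}\supset T_n$ consist of the maps $b\mapsto\tau(b)\in E^{n+1}(G^b)$ obtained from (7) with fixed rational $q_i$ and with $x_i=\tau_i(b)$ for fixed $\tau_i\in T_n$. Then $T=\bigcup_nT_n$ is countable, and $\{\tau(b):\tau\in T\}$ is dense in every $U_b$.

3.3. Lemma. (a) For $\tau,\tau'\in T$, the function $g\mapsto d(g\cdot\tau(s(g)),\tau'(t(g)))$ is continuous on $G$.

(b) For each $\tau\in T$ there is a finite $I\subset\N$ such that for all $b\in B$ and $g\in G^b$,
\[d(\tau(b),g)=\min\Big(1,\ \min_{i\in I}\big(d(\tau(b),\sigma_i(b))+d(\sigma_i(b),g)\big)\Big).\]

Proof. We argue by induction on $n$, for members of $T_n$.

(a) For $T_0$ this is the continuity of $\rho$. At the next stage, the distance is a fixed continuous function of the mutual distances between the finitely many points $g\cdot\tau_i(s(g))$ and $\tau_j'(t(g))$ in the two supports. Those distances are continuous by the inductive hypothesis, applied to $g$, $s(g)$ and $t(g)$.

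(b) For $\sigma_i$ take $I=\{i\}$. At the next stage take the union of the sets attached to $\tau_1,\dots,\tau_r$. The triangle inequality gives $\leq$. For $\geq$, substitute the inductive hypothesis into (7) and use $d(\tau(b),\tau_j(b))\leq q_j+\lambda$. \qed

3.4. Definition. Let $Y$ be the set of pairs $(b,\varphi)$ where $b\in B$ and $\varphi:U_b\to\U$ is a surjective isometry. Topologize $Y$ by its embedding
\[(b,\varphi)\mapsto\big(b,(\varphi(\tau(b)))_{\tau\in T}\big)\in B\times\U^T.\]
Let $\pi(b,\varphi)=b$. The group $H$ and the groupoid $G$ act on $Y$ by
\[h\cdot(b,\varphi)=(b,h\circ\varphi),\qquad g\cdot(s(g),\varphi)=(t(g),\varphi\circ g^{-1}).\]
The actions commute. That of $H$ is continuous, and that of $G$ is free. We write $y=(b,\varphi)$, $y_n'=(b_n',\varphi_n')$, and so on.

3.5. Lemma. $Y$ is Polish, $\pi$ is a continuous open surjection, and $G$ acts continuously.

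Proof. By 3.3(a) applied to units, having the correct distances is a closed condition on $B\times\U^T$. Having dense range is a $G_\delta$ condition. So $Y$ is Polish. Clearly $\pi$ is continuous and onto.

For openness, fix $(b,\varphi)\in Y$, a finite $F\subset T$, and $\e>0$. Write $d_b(\tau,\tau')=d(\tau(b),\tau'(b))$. For $b'$ near $b$ we have $|d_b-d_{b'}|<\e$ on $F$. Join $(F,d_b)$ and $(F,d_{b'})$ into one pseudometric space, with cross distances
\[\min\Big(1,\ \min_{\kappa\in F}\big(d_b(\tau,\kappa)+\e+d_{b'}(\kappa,\tau')\big)\Big).\]
Realize this space in $\U$ over the points $\varphi(\tau(b))$. By ultrahomogeneity we get $(b',\varphi')\in Y$ with $\varphi'(\tau(b'))$ within $\e$ of $\varphi(\tau(b))$ for all $\tau\in F$.

Next suppose $y_n\to y$ and $g_n\to g$, with $t(g_n)=b_n$. Then for every $\tau\in T$,
\[\varphi_n\big(g_n\cdot\tau(s(g_n))\big)\to\varphi\big(g\cdot\tau(s(g))\big).\tag{8}\]
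Indeed, choose $\tau'\in T$ with $\tau'(b)$ at distance less than $\e$ from $g\cdot\tau(s(g))$. By 3.3(a) the same eventually holds for $\tau'(b_n)$ and $g_n\cdot\tau(s(g_n))$, while $\varphi_n(\tau'(b_n))\to\varphi(\tau'(b))$. Now (8) says precisely that $g_n^{-1}\cdot y_n\to g^{-1}\cdot y$. \qed

Taking $\tau=\sigma_0$ in (8) gives $\varphi_n(g_n)\to\varphi(g)$. The next lemma is an approximate converse.

3.6. Lemma. Suppose $y_n\to y$, $g_n\in G^{b_n}$, $\xi\in\U$ and $0<\delta<1/2$, and suppose $d(\varphi_n(g_n),\xi)<\delta$ for all large $n$. Then there is an $i$ such that
\[\rho(\sigma_i(b_n)^{-1}g_n)<2\delta\]
for infinitely many $n$. For this $i$ we have $d(\varphi(\sigma_i(b)),\xi)\leq3\delta$.

Proof. Choose $\tau\in T$ with $d(\varphi(\tau(b)),\xi)<\delta$. Eventually $d(\tau(b_n),g_n)<2\delta<1$. By 3.3(b) we then have $d(\sigma_i(b_n),g_n)<2\delta$ for some $i$ in a fixed finite set, and one such $i$ occurs infinitely often. The last assertion follows by passing to the limit. \qed

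3.7. Lemma. If $y_n'\to y'$ and $y_n=g_n\cdot y_n'\to y$, then $(g_n)$ converges in $G$.

Proof. For each $i$,
\[\varphi_n(g_n\sigma_i(b_n'))=\varphi_n'(\sigma_i(b_n'))\to\varphi'(\sigma_i(b')).\]
By 3.6, applied for every $\delta$, this limit is in the closure of $\varphi(G^b)$. The same argument applies to $g_n^{-1}$. So $\varphi(G^b)$ and $\varphi'(G^{b'})$ have the same closure in $\U$. Both sets are Polish, hence dense $G_\delta$ in that closure, and by the Baire category theorem they meet. Say $\varphi(a)=\varphi'(a')$ with $a\in G^b$ and $a'\in G^{b'}$.

Choose $a_n\to a$ and $a_n'\to a'$ with targets $b_n$ and $b_n'$, and let $k_n=a_n^{-1}g_na_n'$. By (8),
\[\rho(k_n)=d\big(\varphi_n(a_n),\varphi_n'(a_n')\big)\to0.\]
Also $s(k_n)=s(a_n')$ converges. Since $\rho$ is a norm, $k_n$ converges, and so does $g_n=a_nk_n(a_n')^{-1}$. \qed

3.8. Definition. Let $Z$ be the space of $G$-orbits in $Y$ with the quotient topology, and let $q:Y\to Z$ be the quotient map.

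Since $G$ is open and acts continuously, $G\cdot O$ is open whenever $O\subset Y$ is. So $q$ is open. It follows that $Z$ is second countable and that $H$ acts continuously on $Z$.

3.9. Lemma. $Z$ is Polish.

Proof. By 3.7 with $y_n'$ constant, the orbits are closed, so $Z$ is $T_1$. By Urysohn's metrization theorem and 1.7, it is enough to show that $Z$ is regular. As $q$ is open, this comes down to the following. Given an open $O\ni y_0$ in $Y$, we need an open $O'\ni y_0$ with
\[\overline{G\cdot O'}\subset G\cdot O.\]

By continuity of the action, choose open sets $W\ni b_0$ in $G$ and $O_1\ni y_0$ in $Y$ with $\overline{W\cdot O_1}\subset O$. Since $\rho$ is a norm, there are an open $A\ni b_0$ in $B$ and $0<\delta<1/2$ such that
\[\big(s(k)\in A\ \wedge\ \rho(k)<2\delta\big)\ \Rightarrow\ k\in W.\]
Let $\xi=\varphi_0(\sigma_0(b_0))$ and
\[O'=\{(b,\varphi)\in O_1:b\in A,\ d(\varphi(\sigma_0(b)),\xi)<\delta\}.\]
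Suppose $y_n=g_n\cdot y_n'\to y$ with $y_n'\in O'$. Then $\varphi_n(g_n)=\varphi_n'(\sigma_0(b_n'))$ is at distance less than $\delta$ from $\xi$. By 3.6 there is an $i$ such that $k_n=\sigma_i(b_n)^{-1}g_n$ has $\rho(k_n)<2\delta$ for infinitely many $n$. Since $s(k_n)=b_n'\in A$, for these $n$ we have
\[\sigma_i(b_n)^{-1}\cdot y_n=k_n\cdot y_n'\in W\cdot O_1.\]
In the limit $\sigma_i(b)^{-1}\cdot y\in O$, so $y\in G\cdot O$. \qed

3.10. Lemma. $G[Y]\cong(H\ltimes Z)[Y]$.

Proof. The second groupoid is $\{(y',h,y):h\cdot q(y)=q(y')\}$. Send $(y',g,y)\in G[Y]$ to $(y',h,y)$, where
\[h=\varphi'\circ g\circ\varphi^{-1}.\]
This is a functor, and $h$ is the unique element of $H$ with $y'=g\cdot(h\cdot y)$. The functor is onto by the definition of $Z$, and one-to-one because $G$ acts freely.

If $(y_n',g_n,y_n)\to(y',g,y)$, then (8) gives
\[h_n\big(\varphi_n(\tau(b_n))\big)=\varphi_n'(g_n\cdot\tau(b_n))\to h\big(\varphi(\tau(b))\big).\]
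The $h_n$ are isometries and $\varphi_n(\tau(b_n))\to\varphi(\tau(b))$. So $h_n\to h$ on a dense set, and hence in $H$.

Conversely, suppose $(y_n',h_n,y_n)\to(y',h,y)$. Then $h_n\cdot y_n\to h\cdot y$ and $g_n\cdot(h_n\cdot y_n)\to y'$. By 3.7 the $g_n$ converge, and by freeness their limit is $g$. \qed

This completes the proof of 0.4.

\bigskip
\noindent{\bf \S4 Abelian bundles}

We begin with the lower semicontinuous form of 0.1, which holds for all open Polish groupoids. The first two paragraphs of the proof recall the argument for 0.1 itself.

4.1. Lemma. Every open Polish groupoid has an upper semicontinuous norm $u$ and a lower semicontinuous norm $l\leq1$ with $u\leq l\leq2u$.

Proof. Fix a compatible metric $d$ on $G$. For every open $U\supset B$ there is an open $V\supset B$ with $VV\subset U$. To see this, choose $r_b>0$ for each $b\in B$ so that any product of two arrows within $r_b$ of $b$ lies in $U$. Let $V$ consist of the $g$ such that, for some $b$, the points $g$, $s(g)$ and $t(g)$ are all at distance less than $r_b/3$ from $b$. If two composable members of $V$ have witnesses $b,b'$ with $r_b\geq r_{b'}$, then both are within $r_b$ of $b$.

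So we may choose symmetric open sets $V_n\supset B$ with $V_0=G$,
\[V_{n+1}^3\cup\overline{V_{n+1}}\subset V_n,\]
and $d(g,s(g))<2^{-n}$ on $V_n$ for $n\geq1$. Put
\[w(g)=\inf\{2^{-n}:g\in V_n\},\qquad p(g)=\inf\Big\{\sum_iw(g_i):g=g_1\cdots g_r\Big\}.\]
The usual Birkhoff--Kakutani induction gives $w/2\leq p\leq w$, so $p$ is a norm. It is upper semicontinuous because $w$ is and multiplication is an open map.

Let $p_*(g)$ be the least value of $\liminf p(g_n)$ over sequences $g_n\to g$. This function is symmetric and lower semicontinuous. From $\overline{V_{n+1}}\subset V_n$ we get $p/4\leq p_*\leq p$.

Given a product $hg$, take $g_n\to g$ with $p(g_n)\to p_*(g)$, and take $h_n\to h$ with $s(h_n)=t(g_n)$. Upper semicontinuity of $p$ gives
\[p_*(hg)\leq p_*(g)+p(h)\leq p_*(g)+4p_*(h).\]
Symmetrically $p_*(hg)\leq p_*(h)+4p_*(g)$. For $0\leq\beta\leq\alpha$ with $\alpha>0$, concavity gives
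\[(\alpha+4\beta)^{1/4}\leq\alpha^{1/4}+\alpha^{-3/4}\beta\leq\alpha^{1/4}+\beta^{1/4}.\]
So $p_*^{1/4}$ is subadditive. Take $l=p_*^{1/4}$ and $u=(p/4)^{1/4}$. \qed

4.2. Proof of 0.5. Let $G$ be an open Polish bundle of abelian groups, written additively, and take $u,l$ from 4.1. Let $Y\to B$ be a continuous open surjection with $Y=\N^\N$. Then $G'=Y\times_BG$ is an open Polish bundle over $Y$, and we regard $u$ and $l$ as seminorms on it. Fix sections $\sigma_i$ of $G'$ as in 1.6(a). Let
\[\Phi(y)=\big\{(P(\sigma_i(y)))_{i\in\N}:P\mbox{ is a seminorm on }G'_y,\ u\leq P\leq l\big\}.\]
This is a nonempty compact subset of $\R^\N$.

Claim I. $\Phi$ is lower semicontinuous.

Proof of claim: Fix $y$, a seminorm $P$ as above, $r\in\N$ and $\e>0$. For $y'\in Y$ and $x\in G'_{y'}$ let
\[M(x)=\inf_{k_0,\dots,k_r\in{\mathbb Z}}\Big(l\big(x-\sum_ik_i\sigma_i(y')\big)+P\big(\sum_ik_i\sigma_i(y)\big)+\e\sum_i|k_i|\Big).\]
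Since the groups are abelian, $M$ is a seminorm. Also $M\leq l$, so $P'=\max(M,u)$ lies between $u$ and $l$. We show that
\[|P'(\sigma_j(y'))-P(\sigma_j(y))|\leq\e\]
for all $j\leq r$ and all $y'$ near $y$.

For the upper bound, $M(\sigma_j(y'))\leq P(\sigma_j(y))+\e$ by definition. The same bound holds for $u(\sigma_j(y'))$ near $y$, by upper semicontinuity.

For the lower bound, since $P\leq1$, only the finitely many tuples with $\e\sum_i|k_i|\leq1$ need be considered. For these, lower semicontinuity of $l$ and $l\geq P$ give, near $y$,
\[l\big(\sigma_j(y')-\sum_ik_i\sigma_i(y')\big)\geq P\big(\sigma_j(y)-\sum_ik_i\sigma_i(y)\big)-\e.\]
Hence $M(\sigma_j(y'))\geq P(\sigma_j(y))-\e$. \hfill($\Box$Claim I)

By 1.5 there are seminorms $P_y$ between $u$ and $l$ such that each map $y\mapsto P_y(\sigma_i(y))$ is continuous.

Claim II. $(y,x)\mapsto P_y(x)$ is continuous on $G'$.

Proof of claim: We have $|P_y(x)-P_y(\sigma_i(y))|\leq2u(x-\sigma_i(y))$. At a given point of $G'$, the right side can be made less than $\e$ by the choice of $i$. By upper semicontinuity it is then less than $\e$ on a neighbourhood. \hfill($\Box$Claim II)

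Finally take $(\mu_b)$ from 1.6(b), and for $g\in G_b$ let
\[\rho(g)=\int P_y(g)\,d\mu_b(y).\]
This is a seminorm with $\rho\geq u$, so it is a norm. To see that it is continuous, extend the integrand to a bounded continuous function on $Y\times G$, and note that $g\mapsto\mu_{s(g)}\otimes\delta_g$ is weakly continuous. \qed

By 0.4, every open Polish bundle of abelian groups is therefore Morita equivalent to a Polish action of $\Iso(\U)$. Commutativity was used only to collect the terms in the definition of $M$. In a nonabelian fibre, small elements could be inserted between the $\sigma_i$, and that is what the conjugations in \S2 do.

\end{document}
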